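# Saturated gaps, stripes and spots beyond the cubic amplitude equations in a vegetation model with nonlocal competition and Allee activation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the vegetation model of Dimatz and Kuperman in a regime where its cubic amplitude equations do not saturate. For the Gaussian kernel and every power-law $q$-Gaussian, any mortality, and sufficiently small diffusion, we prove that patterns saturate at an amplitude of order one, by touching bare soil. All vegetated steady states on the critical hexagonal lattice obey a limiting amplitude equation with a positivity constraint and a single parameter, the rescaled growth rate $s$. We construct the saturated states in the full model and find their sharp stability ranges on the lattice: $-1/2<s<5/18$ for gaps, $-1/2<s<3/2$ for stripes and $s>10/9$ for spots. No vegetated pattern exists on this lattice for $s<-1/2$, and the range of the gaps is the same in every fixed box made of lattice cells. We also obtain the biomass shift at finite amplitude. The quadratic coefficient $Q$ is negative throughout, so beyond the cubic order its sign determines neither the morphology nor the sign of this shift.

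## I. Introduction

Dryland vegetation forms gaps, bands and spots, and a single biomass field with nonlocal competition is enough to generate such structures. When competition is the only interaction, the Fourier transform of its kernel must be negative somewhere [1]. A local positive feedback removes this requirement [2]. The morphology is then usually deduced from amplitude equations on a hexagonal lattice [3,4].

Dimatz and Kuperman [5] derived these equations for a model with a local Allee effect and $q$-Gaussian competition. They found that the quadratic coefficient $Q$ organizes both the morphology and the total biomass. Their truncation requires a positive cubic coefficient $g_1$. Where $g_1<0$ their simulations give gaps, and they left the description of these saturated states as an open problem. Related work on nonlocal models includes the existence of periodic states for the one-dimensional Fisher equation [6], and a center-manifold analysis with numerical continuation for a one-dimensional model with facilitation [7]. In reaction–diffusion systems, stripes and both kinds of hexagons have been found to be simultaneously stable [8]. We know of no analytical description of the two-dimensional saturated states of the model of Ref. [5].

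Here we give one for weak dispersal. The Allee factor acts as an almost constant loss of biomass that switches off on bare soil. It becomes an obstacle, which no expansion about the homogeneous state detects. The passage from a saturating loss to an obstacle problem is classical [9,10], and a positivity constraint has also been used in phase-field crystals [11]. Our contribution is to show that this mechanism saturates the instability, and to determine the resulting states, their stability and their biomass.

Sections II and III introduce the model and the limit. Section IV states the results on morphology, Sec. V those on biomass, and Sec. VI discusses their scope. The proofs are in the Appendices.

## II. Model and kernels

The biomass density $u(\mathbf r,t)\ge0$ obeys, in two dimensions [5],

$$\partial_tu=D\Delta u+u\left[\frac{u\,(1-G*u)}{u+\alpha}-\beta\right].\tag{1}$$

The kernel $G$ is radial with unit integral, $0<\beta<1$ is the mortality, and $\alpha$ is the scale of the Allee factor. For $\alpha\le\alpha_s=(1-\beta)^2/4\beta$, the homogeneous vegetated state $u_0$ is the larger root of $u_0(1-u_0)=\beta(u_0+\alpha)$.

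We assume that $\hat G$ is positive, smooth for $k>0$, strictly convex as a function of $k^2$, and that

$$\omega(k)\equiv-k\hat G'(k)/\hat G(k)\sim C_Gk^\gamma\qquad(k\to\infty)\tag{2}$$

for some $C_G,\gamma>0$.

This includes every $q$-Gaussian with positive transform, $1\le q<2$, whatever its normalization. The Gaussian has $\gamma=2$. For $q>1$ the kernel $G\propto(1+|\mathbf r|^2/\ell^2)^{-1/(q-1)}$ is a positive mixture of Gaussians, which gives positivity and convexity. Its transform is proportional to $(k\ell)^\eta K_\eta(k\ell)$ with $\eta=(2-q)/(q-1)$, so $\omega=k\ell K_{\eta-1}/K_\eta\sim k\ell$.

## III. Linear stability and the weak-dispersal limit

With $a=\alpha/u_0$, perturbations of $u_0$ grow at the rate

$$\lambda(k)=-Dk^2+\frac{a\beta-u_0\hat G(k)}{1+a}.$$

Let $k_c$ maximize $\lambda$, and write $\sigma=\lambda(k_c)$ and $\hat G_c=\hat G(k_c)$. We define

$$s=\frac{\sigma}{u_0\hat G_c},\qquad \Lambda=\frac{u_0}{Dk_c^2},\qquad \varepsilon=\Lambda\hat G_c,\qquad p=\frac{a\beta}{Dk_c^2},\qquad c=(1+a)p.\tag{3}$$

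We fix $G$ and $\beta$ and let $D\to0$, with $\alpha$ chosen so that $s$ has a finite limit, also denoted by $s$. A statement "for small $D$" holds eventually along every such sequence.

Appendix A shows that every real $s$ is attainable and that

$$\varepsilon\to0,\qquad \frac a\varepsilon\to0,\qquad a\Lambda\to\frac{1-\beta}\beta,\qquad \frac{p-1}\varepsilon,\ \frac{c-1}\varepsilon\to1+s.\tag{4}$$

It also shows that the quadratic and cubic coefficients of Ref. [5] satisfy

$$Q\sim-2\hat G_c,\qquad g_1\sim g_2\sim-2\hat G_c/u_0 .\tag{5}$$

The cubic terms therefore saturate neither stripes nor hexagons, for any of our kernels. In terms of $Q$, the parameter $s$ is the limit of $2\sigma/(u_0|Q|)$.

## IV. Amplitude equations and morphology selection

### A. The constrained amplitude equation

We set $U=u/u_0$, $\mathbf x=k_c\mathbf r$ and $\tau=Dk_c^2t$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be unit vectors with zero sum, and let $\theta_j=\mathbf e_j\cdot\mathbf x$. We work on the periodic cell whose wavevectors $\boldsymbol\kappa$ are the integer combinations of the $\mathbf e_j$. Their lengths are $0,1,\sqrt3,2,\dots$ Brackets denote cell averages. We write $E$ for the span of $\cos\theta_j$ and $\sin\theta_j$, and $\Pi$ for the orthogonal projection on $E$.

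Since $1-u_0=\beta(1+a)$, Eq. (1) becomes exactly

$$\partial_\tau U=\Delta U+pU-c+N(U)-h(U)\,[\psi+\varepsilon KU],\tag{6}$$

$$N(U)=\frac{ca}{U+a},\qquad h(U)=\frac{U^2}{U+a},\qquad\psi=\Lambda\langle U-1\rangle .$$

Here $K$ annihilates constants and multiplies every other mode by $\hat G(k_c|\boldsymbol\kappa|)/\hat G_c$. The term $N$ is negligible on vegetated ground and cancels the loss $c$ where $U=0$.

We call a sequence of non-negative steady states *vegetated* if $\langle u\rangle/\alpha\to\infty$. This excludes only states whose mean is at most of the order of the Allee threshold. We make no assumption on symmetry or amplitude.

**Theorem 1.** *Consider any sequence of vegetated steady states on the cell.*

*(a) Along a subsequence, $U\to1+v$ uniformly, with $v\in E$ and $v\ge-1$. Moreover $N/\varepsilon$ converges weakly to a measure $\mu\ge0$ supported on $Z=\{v=-1\}$. With $M_j=\langle v^j\rangle$ and $m=\int d\mu$,*

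$$rv-\Pi(v^2)+\Pi\mu=0,\qquad r=s+M_2-m,\tag{7}$$

*and $\psi/\varepsilon\to m-M_2$.*

*(b) If $s<-1/2$, then $u\equiv u_0$ for small $D$.*

*(c) If $s\ne0$, the states are not homogeneous, and $\min U$ stays away from zero, then they are linearly unstable for small $D$.*

The normalization is $\langle Ng\rangle/\varepsilon\to\int g\,d\mu$ for continuous $g$, and $\langle z\,\Pi\mu\rangle=\int z\,d\mu$ for $z\in E$.

For $\mu=0$, Eq. (7) is the stationary cubic amplitude equation with the coefficients (5). Part (c) shows that for $s\neq0$ a stable pattern must touch bare soil in the limit. Multiplying Eq. (7) by $v$ gives the strength of the contact:

$$m=\frac{sM_2+M_2^2-M_3}{1+M_2}\ \ge0 .\tag{8}$$

### B. Saturated states and their stability

Table I lists the hexagonal and striped profiles with $\min v=-1$. By their *symmetry* we mean invariance under rotation by $\pi/3$ for hexagons, and even dependence on $\theta_1$ alone for stripes.

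**Table I.** Saturated patterns.

| | Gaps | Stripes | Spots |
|---|---|---|---|
| $v$ | $-\frac13\sum_j\cos\theta_j$ | $-\cos\theta_1$ | $\frac23\sum_j\cos\theta_j$ |
| $Z$ | point $\theta_j=0$ | line $\theta_1=0$ | points $\theta_1=\theta_2=\pm\frac{2\pi}3$ |
| $M_2,\ M_3$ | $\frac16,\ -\frac1{18}$ | $\frac12,\ 0$ | $\frac23,\ \frac49$ |
| $m$ | $(2s+1)/14$ | $(2s+1)/6$ | $2s/5$ |
| $r$ | $(18s+2)/21$ | $(2s+1)/3$ | $(9s+10)/15$ |
| Existence | $s>-\frac12$ | $s>-\frac12$ | $s>0$ |
| Stability | $-\frac12<s<\frac5{18}$ | $-\frac12<s<\frac32$ | $s>\frac{10}9$ |

We call a state *stable* if zero is a semisimple eigenvalue of its linearization, with only the translation modes as eigenfunctions, and all other eigenvalues have negative real part. For parabolic equations such as (6), these conditions imply that nearby solutions converge exponentially to a translate of the state [12].

**Theorem 2.** *Let $v$ be a profile of Table I, with $s$ in its existence range. For small $D$, Eq. (1) has a positive steady state with the symmetry of $v$ such that $u/u_0\to1+v$ uniformly. Every such state is stable on the cell if $s$ is in the stability range, and linearly unstable if $s$ is outside its closure. If $s$ is below the closure of the existence range, no steady states converge to $1+v$.*

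As $s$ increases, the stable members of this family are first gaps and stripes, then stripes alone, then stripes and spots, and finally spots alone. For $-1/2<s<0$, stable gaps and stripes coexist with the stable homogeneous state. By Theorem 1(b), no other vegetated pattern on the cell extends this hysteresis range.

Perturbations on the cell include those considered in Ref. [5], together with all their harmonics. For gaps we can also allow longer wavelengths and other orientations.

**Theorem 3.** *Fix $n\ge1$ and $-1/2<s<5/18$. For small $D$, the gaps of Theorem 2 are stable in the periodic box of $n\times n$ cells.*

## V. Total biomass

Since $\langle U-1\rangle=\hat G_c\,\psi/\varepsilon$, Theorem 1(a) and Eq. (8) give, for any vegetated states with limit $1+v$,

$$\frac{\langle u\rangle-u_0}{u_0\hat G_c}\ \longrightarrow\ m-M_2=\frac{(s-1)M_2-M_3}{1+M_2}.\tag{9}$$

For the three patterns the limit is

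$$\frac{3s-2}{21}\ \ \text{(gaps)},\qquad\frac{s-1}3\ \ \text{(stripes)},\qquad\frac{6s-10}{15}\ \ \text{(spots)}.$$

The small-amplitude relation of Ref. [5] is $\langle u\rangle-u_0\simeq Q\langle\delta u^2\rangle/(2|\lambda(0)|)$, where $\langle\delta u^2\rangle$ is the variance. In our limit it yields only the term $-M_2$. The missing term $m$ is the Allee loss that bare soil does not suffer.

Stable gaps always reduce the biomass. The small-amplitude relation overestimates the reduction by a factor $7/4$ at onset, and by a factor $3$ at the end of their stability range. For the other patterns the sign itself changes. Stable stripes with $1<s<3/2$ and stable spots with $s>5/3$ gain biomass although $Q<0$. Stable spots with $10/9<s<5/3$ lose biomass although their skewness is positive.

## VI. Discussion and conclusions

We have described saturated states of the model of Ref. [5] in a regime where both cubic coefficients are negative. Three conclusions follow.

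First, contact with bare soil fixes the amplitude, while the profile remains a sum of critical modes. The gaps therefore have the ideal hexagonal skewness $-2/\sqrt6$ even though they are not small. This is consistent with the nearly ideal skewness reported in Ref. [5] outside the range of the truncation.

Second, selection depends on $\sigma/(u_0|Q|)$, with thresholds independent of the mortality and of the tail of the kernel. The whole sequence from gaps to spots occurs without the change of sign of $Q$ that drives it in Refs. [3,5].

Third, the biomass shift depends on the variance, the third moment and the distance to threshold, through Eq. (9).

These results have limits. They are asymptotic, and the small parameter decreases slowly, $\varepsilon\sim2/[\gamma\ln(1/D)]$. They concern $\alpha\to0$, so they do not cover the simulations of Ref. [5] near the fold, nor its compact kernels. We have not classified the less symmetric solutions of Eq. (7). Finally, the bound on $D$ in Theorem 3 may depend on $n$, so sideband stability in the infinite plane remains open.

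## Appendix A: Parameters and cubic coefficients

For $0\le\alpha\le\alpha_s$, $u_0$ is bounded away from zero and $a$ is bounded. The wavenumber $k_c$ minimizes $Dk^2+u_0\hat G/(1+a)$. By convexity it is unique and continuous in $\alpha$. The minimum tends to zero with $D$, so $k_c\to\infty$ uniformly in $\alpha$.

The condition $\lambda'(k_c)=0$ and the definition of $s$ read

$$\varepsilon=2(1+a)/\omega(k_c),\qquad p=\varepsilon+(1+a)(1+\varepsilon s).$$

Thus $\varepsilon\to0$. At $\alpha=0$ we have $s=-1-1/\varepsilon\to-\infty$, and at $\alpha=\alpha_s$ we have $p\to\infty$ and $s\to+\infty$. Every finite $s$ is therefore attained.

If $s$ is bounded, so is $p$, and $a/\varepsilon=pu_0\hat G_c/(\beta\varepsilon^2)=O(\omega^2\hat G_c)$. This tends to zero because Eq. (2) gives $-\ln\hat G\sim\omega/\gamma$. Equation (4) follows, and $D=u_0\hat G_c/(\varepsilon k_c^2)$ gives $\varepsilon\ln(1/D)\to2/\gamma$.

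By Eq. (2), for any $j$ and small $D$ we have $\hat G(k_c\kappa)/\hat G_c\le\kappa^{-j}$ for all $\kappa\ge1$. For fixed $\kappa<1$ this ratio grows exponentially in $\omega(k_c)$. Hence

$$\|K-\Pi\|_{L^1\to L^\infty}\to0\ \text{ on the cell},\qquad\varepsilon\hat G(k_c\kappa)/\hat G_c\to\infty\quad(\kappa<1).\tag{A1}$$

The coefficients of Ref. [5] are $Q=2(a_2+b_2\hat G_c)$ and

$$g_1=-3(a_3+b_3\hat G_c)+Q\Big(\frac{2W_0}{\lambda_0}+\frac{W_2}{\lambda_2}\Big),\qquad g_2=-6(a_3+b_3\hat G_c)+2Q\Big(\frac{W_0}{\lambda_0}+\frac{W_{\sqrt3}}{\lambda_{\sqrt3}}\Big).$$

Here $\lambda_j=\lambda(jk_c)$, $W_j=a_2+\frac12b_2[\hat G(jk_c)+\hat G_c]$, $b_2=-(1+2a)/(1+a)^2$, and $a_2,a_3,b_3=O(a^2)$. Now $a^2/\hat G_c=(a\Lambda)(a/\varepsilon)\to0$. Also $W_0\to-1/2$, $\lambda_0\sim-u_0$, and $W_j/\lambda_j=O(\varepsilon)$ for $j=\sqrt3,2$. This proves Eq. (5).

## Appendix B: Derivation of the constrained equation

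We prove Theorem 1(a,b); part (c) is proved in Appendix D. Constants $C$ do not depend on $D$, $\|\cdot\|$ is the averaged $L^2$ norm, and we pass to subsequences when needed. We use

$$J(\phi)=\sum_{|\boldsymbol\kappa|>1}(|\boldsymbol\kappa|^2-1)|\phi_{\boldsymbol\kappa}|^2=\|\nabla\phi\|^2-\|\phi-\langle\phi\rangle\|^2,$$

which controls the squared $H^1$ norm of the modes with $|\boldsymbol\kappa|>1$.

**Bounds.** We have $0<N\le c$, $NU\le ca$, $U-a\le h\le U$ and $|KU|\le7\langle U\rangle$. For vegetated states $\langle h\rangle\ge\langle U\rangle/2$, so the average of Eq. (6) gives

$$|\psi|\le C\big(\langle U\rangle^{-1}+1+\varepsilon\langle U\rangle\big).$$

Dividing by $\Lambda$ and using $a/\langle U\rangle\to0$, we find $\langle U\rangle\to1$. Then $\psi$ is bounded and $\langle U\rangle=1+O(a)$. It follows that $-\Delta U\le CU$. Comparison with the heat equation gives $U\le e^Ce^{\Delta}U\le C'$.

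We write the steady equation as

$$(\Delta+1)(U-1)+N=\psi h-\varepsilon R,\qquad R(U)=\frac{(p-1)U-(c-1)}\varepsilon-hKU,\tag{B1}$$

where $R$ is bounded. Its average gives $\psi=\langle N\rangle+O(\varepsilon)$. Its product with $U$ gives $\psi\langle hU\rangle=-J(U)+O(\varepsilon)$, so $\psi\le C\varepsilon$. Therefore

$$|\psi|+\langle N\rangle\le C\varepsilon,\qquad\|N\|\le C\varepsilon^{1/2},\qquad\|N\|_{L^{4/3}}\le C\varepsilon^{3/4}.\tag{B2}$$

We invert $\Delta+1$ on $E^\perp$ and use $L^{4/3}\subset H^{-1}$. For $y=U-1-\Pi U$ this gives

$$\|y\|_{H^2}\le C\varepsilon^{1/2},\qquad\|y\|_{H^1}\le C\varepsilon^{3/4}.\tag{B3}$$

**The limit.** By these bounds $U\to1+v$ uniformly, $N/\varepsilon\to\mu$ weakly, and $R\to sv-v^2$. Since $\langle NU\rangle/\varepsilon\le ca/\varepsilon\to0$, $\mu$ is supported on $Z$. The average of Eq. (B1) gives $\psi/\varepsilon\to m-M_2$, and its projection on $E$ gives Eq. (7). This proves (a).

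**Small states.** Suppose that $v=0$ but $U\not\equiv1$. Since $pU-c+N=[p+O(a)](U-1)$, the function $\phi=(U-1)/\|U-1\|$ satisfies

$$(\Delta+1)\phi-\Lambda\langle\phi\rangle h+\varepsilon[(1+s)\phi-hK\phi]=o(\varepsilon)\quad\text{in }L^2.$$

The average gives $\Lambda\langle\phi\rangle=O(\varepsilon)$, so $\phi\to w\in E$ with $\|w\|=1$. Projecting on $E$ and using $\Pi h\to0$ gives $sw=0$. Hence, for $s\ne0$, $v=0$ implies $U\equiv1$ for small $D$.

**A moment inequality.** We claim that

$$M_2^2-M_3\le M_2/2\qquad\text{for all }v\in E\text{ with }v\ge-1.\tag{B4}$$

With Eq. (8) this gives $(s+\frac12)M_2\ge0$, and (b) follows from the preceding paragraph.

Write $v=\sum_j\rho_j\cos(\theta_j+\varphi_j)$, with $\rho_j\geq0$ and $\rho=\rho_1$ the largest. Set

$$T=\rho_2^2+\rho_3^2\le2\rho^2,\qquad S=\rho^2+T,\qquad X=2\rho_2\rho_3\cos(\varphi_1+\varphi_2+\varphi_3)\ge-T.$$

Then $M_2=S/2$ and $M_3=3\rho X/4$, so the claim is $S-S^2+3\rho X\ge0$.

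On the line $\theta_1+\varphi_1=\pi$ the minimum of $v$ is $-\rho-\sqrt{T-X}$. Thus $\rho\le1$ and $X\ge T-(1-\rho)^2$. It suffices to show that

$$g(T)=S-S^2+3\rho\max\{-T,\ T-(1-\rho)^2\}\ge0 .$$

This function is concave on each side of $T_0=(1-\rho)^2/2$, with

$$g(0)=\rho^2(1-\rho^2),\qquad g(T_0)=\tfrac14(1-\rho^2)(3\rho-1)^2.$$

The range $T>T_0$ occurs only if $\rho>1/3$, and then $g(2\rho^2)=3\rho(3\rho-1)(1-\rho^2)\ge0$. This proves Eq. (B4).

## Appendix C: Existence of the saturated states

Nonexistence below the ranges of Table I follows from Eq. (8). Now let $v$ be one of the three profiles, with $m>0$, and put $U_*=1+v$. The symmetric elements of $E$ are the multiples of $v$. For $U<0$ we define $N=c(1-U/a)$ and $h=0$.

**A fixed-point map.** Let $\mathcal C$ be the set of pairs $(U,t)$ with $U$ continuous and symmetric, $\|U-U_*\|_\infty\le\delta$, and $0\le t\le\delta$. For such a pair define

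$$\psi=\varepsilon\,\frac{t+\langle R(U)U_*\rangle}{\langle h(U)U_*\rangle-1/\Lambda},\qquad f=\psi h(U)-\varepsilon R(U).\tag{C1}$$

Then $f=O(\varepsilon)$. Up to errors $O(\delta)+o(1)$, we have $R=sv-v^2$, $\psi/\varepsilon=m-M_2$ and $\langle fv\rangle/\varepsilon=-m$. We fix $\delta$ so small that $\langle fv\rangle\le-m\varepsilon/2$ for small $D$.

Let $\mathcal N(Y)=\int_0^YN$. We minimize

$$\tfrac12J(Y)-\langle\mathcal N(Y)\rangle+\langle fY\rangle$$

over $Y\in H^1$ with $\langle Y\rangle=1+\psi/\Lambda$. The functional is strictly convex because $N$ is strictly decreasing. With $Y_-=\max(-Y,0)$, we have $-\mathcal N(Y)\ge cY_-^2/(2a)-c|Y|$ and $\langle|Y|\rangle=\langle Y\rangle+2\langle Y_-\rangle$. The functional thus controls the $L^1$ norm and $J$, and is coercive.

Its unique minimizer is symmetric and satisfies, for a constant $c_0$,

$$(\Delta+1)(Y-1)+N(Y)=f+c_0.\tag{C2}$$

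We consider the map $(U,t)\mapsto\big(Y,\langle N(Y)U_*\rangle/\varepsilon\big)$.

**Estimates.** Here $N$ means $N(Y)$, so that $NY\le ca$ and $Y_-\le aN/c$. Multiplying Eq. (C2) by $Y-\langle Y\rangle$ gives

$$J(Y)+\langle Y\rangle\langle N\rangle\le ca+C\varepsilon\,(1+a\langle N\rangle).$$

Hence $\langle N\rangle=O(\varepsilon)$, and the average of Eq. (C2) gives $c_0=O(\varepsilon)$. Multiplying by $N$ and using $\langle N\Delta Y\rangle\ge0$ gives $\langle N^2\rangle\le2\langle N\rangle+(a/c)\langle N^2\rangle$. Consequently $Y=1+bv+O(\varepsilon^{1/2})$ in $H^2$, with $b$ bounded.

Since $\langle Y_-\rangle\to0$, we have $b\le1+o(1)$. If $b$ stayed below a constant smaller than one, $N$ would be $O(a)$ on $\{v\le0\}$, and then $\langle Nv\rangle\ge-Ca$. This is impossible, because Eq. (C2) gives $\langle Nv\rangle=\langle fv\rangle\le-m\varepsilon/2$.

Therefore $\|Y-U_*\|_\infty\to0$ uniformly on $\mathcal C$, and

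$$0\le\langle NU_*\rangle\le ca+\|Y-U_*\|_\infty\langle N\rangle=o(\varepsilon).$$

For small $D$ the map sends $\mathcal C$ into itself. It is compact by the $H^2$ bound, and continuous by that bound and the uniqueness of $Y$. Schauder's theorem gives a fixed point.

**The fixed point is a positive steady state.** Multiplying Eq. (C2) by $U_*$ gives $\psi/\Lambda+\varepsilon t=\langle fU_*\rangle+c_0$, so $c_0=0$ by Eq. (C1). The constraint gives $\psi=\Lambda\langle U-1\rangle$. Thus $U$ solves Eq. (B1), classically by elliptic regularity.

Where $U<0$ the equation reads $\Delta U=(c/a-p)U<0$, which excludes a negative minimum. The strong maximum principle applied to Eq. (1) then gives $U>0$.

## Appendix D: Stability on the cell

We treat two cases together. In the *contact case*, $U\to1+v$ is symmetric and $v$ is a profile of Table I with $m>0$. Then $\mu$ is uniform on $Z$, and $\Pi U=bv$ with $b\to1$. In the *free case*, $U\to1+v$ with $Z$ empty, so $\mu=0$.

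The linearization of Eq. (6) is

$$\mathbb L\phi=\mathcal L\phi-\Lambda\langle\phi\rangle h+\varepsilon B\phi,\qquad\mathcal L=\Delta+1-V,\qquad V=-N'(U)=\frac{N^2}{ca},$$

$$B\phi=\frac{p-1}\varepsilon\phi-\Big(\frac\psi\varepsilon+KU\Big)h'(U)\phi-hK\phi .$$

We have $0\le h'\le1$ and $h'\to1$ almost everywhere. So $B$ is uniformly bounded on $L^2$, and $B\phi\to(r-2v)w$ whenever $\phi\to w\in E$.

Let $E_0=\{w\in E:w=0\text{ on }Z\}$, and let $\Pi_0$ be the orthogonal projection on it. Define a symmetric operator $\mathcal M$ on $E_0$ by

$$\langle z\,\mathcal Mw\rangle=\langle(r-2v)wz\rangle+2\langle vw\rangle\langle vz\rangle-d_Z\int\nabla w\cdot\nabla z\,d\mu,\tag{D1}$$

with $d_Z=2$ for hexagons and $d_Z=1$ for stripes. In the contact case $\Pi\mu$ is a nonzero multiple of $v$. Hence $E_0\perp v$ and the middle term vanishes.

**Proposition.** *In any half-plane $\operatorname{Re}\nu\ge-L$ that contains the spectrum of $\mathcal M$ in its interior, the eigenvalues of $\mathbb L/\varepsilon$ converge to those of $\mathcal M$, with their algebraic multiplicities.*

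To prove it, consider complex sequences with

$$(\varepsilon\nu-\mathbb L)\phi=\varepsilon f,\qquad\|\phi\|+\|f\|\le C,\qquad\operatorname{Re}\nu\ge-L,\tag{D2}$$

where either $\|\phi\|=1$ or $\nu$ is bounded. Put $\mathcal E=J(\phi)+\langle V|\phi|^2\rangle$.

**Step 1: energy bound.** The average of Eq. (D2) is

$$(\varepsilon\nu-1+\Lambda\langle h\rangle)\langle\phi\rangle=-\langle V\phi\rangle+O(\varepsilon).$$

Using $V\le c/a$, $N^2=caV$ and the Cauchy–Schwarz inequality, we obtain

$$|\langle\phi\rangle|\le C\,\frac{\sqrt{a\mathcal E}+a}{1+a\varepsilon|\nu|},\qquad\langle N|\phi|\rangle\le C\sqrt{a\mathcal E}.\tag{D3}$$

By Eq. (B1), $\mathcal LU=1-N-VU+O(\varepsilon)$, and $0\le VU\le N$. Hence $\langle\phi\,\mathcal LU\rangle=O(\sqrt{a\mathcal E}+\varepsilon)$.

We take the inner product of Eq. (D2) with $\phi-U\langle h\phi\rangle/\langle hU\rangle$. This function is orthogonal to $h$, so the large non-self-adjoint term drops out:

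$$\varepsilon\nu\,n_0+\mathcal E=O\big(a\varepsilon|\nu|+\sqrt{a\mathcal E}+\varepsilon\big),\qquad n_0=\|\phi\|^2-\frac{|\langle U\phi\rangle|^2}{\langle U^2\rangle}\ge0 .$$

Since $\operatorname{Re}\nu\ge-L$, it follows that

$$\varepsilon|\nu|n_0+\mathcal E\le C(a\varepsilon|\nu|+\varepsilon).$$

Equation (D3) now gives $\langle\phi\rangle=O(\sqrt a)$. If $\|\phi\|=1$, this implies $n_0\ge(1+M_2)^{-1}-o(1)$, so $\nu$ is bounded. Under either assumption, therefore, $\mathcal E=O(\varepsilon)$. Multiplying Eq. (D2) by $U$ also gives $\Lambda\langle\phi\rangle=O(\varepsilon)$.

**Step 2: the limit vanishes on $Z$.** We have $\|\phi-\Pi\phi\|_{H^1}=O(\varepsilon^{1/2})$, so $\phi\to w$ in the complexification of $E$. By Eqs. (B2) and (D3),

$$\langle N|\Pi\phi|\rangle\le C\sqrt{a\varepsilon}+\|N\|_{L^{4/3}}\|\phi-\Pi\phi\|_{L^4}=o(\varepsilon).$$

Thus $\int|w|\,d\mu=0$, and $w$ vanishes on $Z$.

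**Step 3: test functions.** In the contact case we use inner variations, which displace the bare regions. Let $z\in E_0$. There is a smooth vector field $\xi$ with $z=\xi\cdot\nabla v$ near $Z$. For hexagons this follows from Hadamard's lemma, since the Hessian of $v$ on $Z$ is $I/2$. For stripes we take $\xi=\mathbf e_1z/\sin\theta_1$ near $Z$. In both cases $\xi=d_Z\nabla z$ on $Z$. Define

$$\Phi=z+b^{-1}\xi\cdot\nabla y=b^{-1}\xi\cdot\nabla U+(z-\xi\cdot\nabla v).$$

Then $\Phi\to z$ in $L^2$. Since $V=O(a)$ away from $Z$, we have $-V\Phi=b^{-1}\xi\cdot\nabla N+O(a)$. With Eq. (B1) this gives

$$\mathcal L\Phi=b^{-1}\big\{\xi\cdot\nabla(\psi h-\varepsilon R)+[\Delta,\xi\cdot\nabla]y\big\}+O(a).$$

The commutator is of second order, so $\|\mathcal L\Phi\|_{H^{-1}}=O(\varepsilon^{3/4})$ by Eq. (B3). Therefore $\langle(\phi-\Pi\phi)\mathcal L\Phi\rangle=O(\varepsilon^{5/4})$. Since $(\Delta+1)\Pi\phi=0$,

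$$\varepsilon^{-1}\langle\phi\,\mathcal L\Phi\rangle=-\frac{\langle N\,\nabla\cdot(\xi\,\Pi\phi)\rangle}{b\varepsilon}+o(1)\ \longrightarrow\ -d_Z\int\nabla z\cdot\nabla w\,d\mu .$$

Moreover $\Lambda\langle\phi\rangle\langle h\Phi\rangle=o(\varepsilon)$, because $\langle h\Phi\rangle\to\langle vz\rangle=0$.

In the free case $V=O(a)$ everywhere, and we take $\Phi=z$. The average of Eq. (D2) gives $\Lambda\langle\phi\rangle/\varepsilon\to\langle f_0\rangle-2\langle vw\rangle$, where $f_0$ is the weak limit of $f$.

In both cases, multiplying Eq. (D2) by $\Phi/\varepsilon$ and writing $\nu_0=\lim\nu$, we obtain

$$(\nu_0-\mathcal M)w=\Pi_0\big(f_0-\langle f_0\rangle v\big).\tag{D4}$$

**Step 4: spectral convergence.** Take $f=0$ and $\|\phi\|=1$. Steps 1–3 show that the eigenvalues in the half-plane are bounded and accumulate only at those of $\mathcal M$.

Next take a small circle around an eigenvalue of $\mathcal M$. The resolvent of $\mathbb L/\varepsilon$ is uniformly bounded on it. Otherwise a sequence with $\|\phi\|=1$ and $f\to0$ would produce an eigenvalue of $\mathcal M$ on the circle.

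Equation (D4), applied to arbitrary bounded sequences $f$ and $\nu$ on the circle, now shows that the resolvent converges in norm, uniformly there, to $f\mapsto(\nu-\mathcal M)^{-1}\Pi_0(f-\langle f\rangle v)$. The Riesz projections converge in norm, so their ranks eventually agree. This proves the Proposition.

**Eigenvalues in the contact case.** For $v=2A\sum_j\cos\theta_j$ we have, with cyclic permutations,

$$\Pi(v\cos\theta_1)=A(\cos\theta_2+\cos\theta_3),\qquad\Pi(v\sin\theta_1)=-A(\sin\theta_2+\sin\theta_3).$$

Gaps have $A=-1/6$ and spots have $A=1/3$. For stripes, $\Pi(v\sin\theta_1)=0$, and $\Pi(vw)=w/2$ for $w=\cos\theta_2-\cos\theta_3$ or $w=\sin\theta_2+\sin\theta_3$.

The functions in Table II and their images under the symmetries of $v$ span $E_0$. Different rows are orthogonal for each term of Eq. (D1).

**Table II.** Spectrum of $\mathcal M$.

| Pattern | $w$ | Multiplicity | $\langle(r-2v)w^2\rangle/\langle w^2\rangle$ | $\int(\nabla w)^2d\mu/\langle w^2\rangle$ | Eigenvalue |
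|---|---|---|---|---|---|
| Gaps | $\sin\theta_2-\sin\theta_3$ | 2 | $r+\frac13$ | $3m$ | $0$ |
| Gaps | $\cos\theta_2-\cos\theta_3$ | 2 | $r-\frac13$ | $0$ | $(18s-5)/21$ |
| Gaps | $\sum_j\sin\theta_j$ | 1 | $r-\frac23$ | $0$ | $(6s-4)/7$ |
| Stripes | $\sin\theta_1$ | 1 | $r$ | $2m$ | $0$ |
| Stripes | $\cos\theta_2-\cos\theta_3$ | 2 | $r-1$ | $m/2$ | $(2s-3)/4$ |
| Spots | $\sin\theta_2-\sin\theta_3$ | 2 | $r-\frac23$ | $3m/4$ | $0$ |
| Spots | $\cos\theta_2-\cos\theta_3$ | 2 | $r+\frac23$ | $9m/4$ | $(20-18s)/15$ |

Inside each stability range, the exact translation modes of $\mathbb L$ exhaust the multiplicity of zero, and the other eigenvalues of $\mathcal M$ are negative. Outside its closure one eigenvalue is positive. This completes the proof of Theorem 2.

**The free case.** Under the assumptions of Theorem 1(c), Appendix B gives $v\ne0$, and Eq. (7) gives $M_3=rM_2$. Then

$$\operatorname{tr}\mathcal M=6r+2M_2,\qquad\langle v\,\mathcal Mv\rangle=M_2(2M_2-r).$$

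The first is positive if $r\ge0$, and the second if $r<0$. So $\mathcal M$ has a positive eigenvalue, which proves Theorem 1(c).

## Appendix E: Stability of gaps in larger boxes

Perturbations in a box of $n\times n$ cells split into finitely many Bloch classes. Appendix D treats the class of the lattice itself. Fix another class, and let $P$ project on its modes with $|\boldsymbol\kappa|<1$.

Suppose that along a sequence $D\to0$ there is an eigenvalue $\Omega$ with $\operatorname{Re}\Omega\ge0$. Its eigenfunction, with $\|\phi\|=1$, satisfies

$$\Omega\phi=\mathcal L\phi-h\Psi+O(\varepsilon)\ \text{ in }L^2,\qquad\Psi=\varepsilon KP\phi .\tag{E1}$$

By Eq. (A1), $\|P\phi\|=o(\|\Psi\|)$. Also $\langle\phi\bar\Psi\rangle\ge0$. We define $\mathcal E$ as before, using the Fourier sum for $J$. The inner product with $\phi$ gives

$$\Omega+\mathcal E=-\langle h\Psi\bar\phi\rangle+O(\|P\phi\|^2+\varepsilon).\tag{E2}$$

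**Bounds.** Let $0\le\chi\le1$ be a smooth periodic cutoff that vanishes near $Z$, with $\|1-\chi\|$ small. Since $P$ has finite rank, $\langle\chi h|\Psi|^2\rangle\ge\|\Psi\|^2/C$. The real part of the inner product of Eq. (E1) with $\chi\Psi$ then gives

$$\|\Psi\|\le C\|1-\chi\|\,|\Omega|+C_\chi,$$

where $C$ does not depend on $\chi$. Equation (E2) gives $|\Omega|+\mathcal E\le C(1+\|\Psi\|)$. Choosing $\|1-\chi\|$ small enough shows that $\Omega$, $\Psi$ and $\mathcal E$ are bounded.

**The limit.** The limits $\Omega_0$, $\Psi_0$ and $w\in H^1$ satisfy $\|w\|=1$, $Pw=0$ and

$$\Omega_0w=(\Delta+1)w-U_*\Psi_0$$

away from $Z$. The equation holds everywhere, since no nonzero element of $H^{-1}$ is supported on finitely many points. Its inner product with $\Psi_0$ gives $\Psi_0=0$. Then $\operatorname{Re}\Omega_0\ge0$ forces $\Omega_0=0$, and $w$ contains only modes with $|\boldsymbol\kappa|=1$.

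Two distinct unit vectors that differ by a lattice vector are both among the $\pm\mathbf e_j$. Our class therefore has at most one such mode. If it has none, we already have a contradiction. Otherwise call it $e$, and rescale $\phi$ by a factor of modulus $1+o(1)$ so that

$$\phi=e+P\phi+\phi',\qquad\|\phi'\|_{H^1}\le C\sqrt{\mathcal E},\qquad\phi\to e\ \text{ in }L^2.$$

As in Step 2 of Appendix D,

$$\langle N\rangle=\langle N|e|\rangle\le o(\varepsilon)+C(a^{1/2}+\varepsilon^{3/4})\sqrt{\mathcal E}.$$

Since $\langle N\rangle\sim m\varepsilon$, we conclude that $\mathcal E/\varepsilon\to\infty$. Put $\Xi=\mathcal E+|\Omega|+\|\Psi\|$.

**The gap acts as a point force.** Let $g$ be a fixed smooth function of the class that vanishes on $Z$. As in Step 3, we write

$$\bar g=b^{-1}\xi\cdot\nabla U-b^{-1}\xi\cdot\nabla y+g_1,$$

with $g_1=0$ near $Z$. Equation (E1) gives $\|V\phi\|_{H^{-1}}\le C(\sqrt{\mathcal E}+\Xi)$. By Eqs. (B2) and (B3),

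$$\langle V\phi\,\xi\cdot\nabla U\rangle=\langle N\,\nabla\cdot(\phi\xi)\rangle=O(\varepsilon+\sqrt{\varepsilon\mathcal E}),$$

$$\langle V\phi\,\xi\cdot\nabla y\rangle=O\big(\sqrt\varepsilon\,(\sqrt{\mathcal E}+\Xi)\big),\qquad\langle V\phi\,g_1\rangle=O(a).$$

Hence $\langle V\phi\bar g\rangle=o(\Xi)$. All modes of the class agree with $e$ on $Z$. Every fixed Fourier coefficient of $V\phi$ therefore equals $F+o(\Xi)$, where $F=\langle V\phi\bar e\rangle$.

**The sign.** Projecting Eq. (E1) on the modes with $|\boldsymbol\kappa|<1$ gives $(U_*\Psi)_{\boldsymbol\kappa}=-F+o(\Xi)$. The matrix $PU_*P$ is positive definite, and its off-diagonal entries are $0$ or $-1/6$. It is thus a Stieltjes matrix, whose inverse has non-negative entries. The couplings of these modes to $e$ are also $0$ or $-1/6$. It follows that

$$\langle h\Psi\bar e\rangle=\gamma_0F+o(\Xi)$$

with a constant $\gamma_0\ge0$. The projection of Eq. (E1) on $e$, and Eq. (E2), now read

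$$\Omega=-(1+\gamma_0)F+o(\Xi),\qquad\Omega+\mathcal E=-\gamma_0F+o(\Xi).$$

Thus $F=\mathcal E+o(\Xi)$, which implies $\Xi=O(\mathcal E)$. We obtain $\Omega=-[1+\gamma_0+o(1)]\,\mathcal E$ with $\mathcal E>0$. This contradicts $\operatorname{Re}\Omega\ge0$ and proves Theorem 3.

## References

[1] S. Pigolotti, C. López and E. Hernández-García, Phys. Rev. Lett. **98**, 258101 (2007).

[2] J. van der Voort, R. Martínez-García and A. Doelman, *Vegetation pattern formation induced by local growth outpacing susceptibility to non-local competition*, arXiv:2512.09488.

[3] K. Gowda, H. Riecke and M. Silber, Phys. Rev. E **89**, 022701 (2014).

[4] D. Pinto-Ramos, A. Surendran and R. Martínez-García, *Higher-order competition as a minimal mechanism for spatial pattern diversity in population dynamics*, arXiv:2609.29725.

[5] F. Dimatz and M. N. Kuperman, *Pattern selection and biomass shifts in a vegetation model with nonlocal competition and Allee activation*, arXiv:2611.08215.

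[6] F. Hamel and L. Ryzhik, *On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds*, arXiv:1307.3001.

[7] O. Clifton, S. Dodson and D. B. Cooney, *Kernel-dependent pattern formation in a population model with nonlocal facilitation and competition*, arXiv:2608.23964.

[8] D. Wetzel, *Tristability between stripes, up-, and down-hexagons and snaking bifurcation branches of spatial connections between up- and down-hexagons*, arXiv:1709.03725.

[9] J. Crank and R. S. Gupta, J. Inst. Math. Appl. **10**, 19 (1972).

[10] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications* (Academic Press, 1980).

[11] P. Y. Chan, N. Goldenfeld and J. Dantzig, Phys. Rev. E **79**, 035701(R) (2009).

[12] J. Prüss, G. Simonett and R. Zacher, J. Differential Equations **246**, 3902 (2009).
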